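\documentclass[reqno]{amsart}
\usepackage[scale=0.75,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{NTEO}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{OQ}{Open Question}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\A{\mathcal A}
\def\T{\mathcal T}
\def\D{\mathcal D}
\def\HH{\mathcal H}
\def\LL{\mathcal L}
\def\loc{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\dist}{d}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\osc}{osc}
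\newcommand{\step}[1]{\par\medskip\noindent\fbox{#1}\par\nobreak\smallskip\noindent}

\title[The three-state and four-state problems]{The three-state and four-state problems for linear differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the three-state problem is flexible for an explicit operator of order two, and that the four-state problem is rigid for every operator of order one. This answers two questions of M. Sorella and R. Tione \cite{ST}, who obtained flexibility with four states and order eleven. Consequently, the least number of states allowing flexibility is five at order one and three at every higher order.
\end{abstract}

\maketitle

\noindent{\sc MSC (2020): 35E20 - 35G35 - 35A18 - 42B30.}

\section{Introduction}

Let $\A$ be a homogeneous linear differential operator with constant coefficients. The singularities of solutions to $\A(u)=0$ are governed to a large extent by the wave cone $\Lambda_\A$, see \eqref{cone}. For instance, a solution can jump from $a$ to $b$ across some hyperplane exactly when $a-b\in\Lambda_\A$. The \emph{$s$-state problem} concerns solutions with finitely many values, no two of which can be separated by such a jump. On a connected open set $\Omega\subset\R^m$ it reads
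\begin{equation}\label{problem}
\begin{cases}
u\in\{a_1,\dots,a_s\}\subset\R^n &\text{a.e. in }\Omega,\\
\A(u)=0 &\text{in }\mathcal D'(\Omega),\\
a_i-a_j\notin\Lambda_\A &\text{for } i\neq j.
\end{cases}
\end{equation}
The problem is \emph{rigid} if all solutions are constant, and \emph{flexible} otherwise.

\medskip
For $\A=\curl$, rigidity goes back to J.M. Ball and R.D. James \cite{BJ} when $s=2$. It holds up to $s=4$ by a theorem of M. Chleb\'ik and B. Kirchheim \cite{CK}, see also \cite{BU}, and it fails for $s=5$ by an example of Kirchheim and D. Preiss \cite[Section 4.3]{KIRK}, generalized in \cite{FS}. For $\A=\dv$, rigidity is due to A. Garroni and V. Nesi \cite{GN} when $s=2$, and to M. Palombaro and M. Ponsiglione \cite{PP} when $s=3$. A particular three-state problem of order two, coming from linearized elasticity, is studied in \cite{IKRTZ}. For general operators, G. De Philippis, L. Palmieri and F. Rindler \cite{PPR} proved rigidity for $s=2$. M. Sorella and R. Tione \cite{ST} found, with the aid of a computer, a flexible four-state problem for a balanced constant rank operator of order $11$, and they deduced from \cite{PP} that three states are rigid at order one. They asked whether three states are rigid at higher order, and whether four states are rigid at order one \cite[Open Questions 1 and 2]{ST}.

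\medskip
We answer the first question negatively and the second positively. This completes the list.

\begin{NTEO}
Let $k\ge1$ and $s\ge2$. Problem \eqref{problem} is flexible for some operator of order $k$ and some states if and only if
\[
k\ge2\ \text{ and }\ s\ge3,\qquad\text{or}\qquad k=1\ \text{ and }\ s\ge5.
\]
\end{NTEO}

The new statements are flexibility for $k\ge2$ and $s\ge3$, Theorem \ref{three}, and rigidity for $k=1$ and $s=4$, Theorem \ref{four}. The remaining cases are the results quoted above, since a solution need not take every state. Our three-state example can be taken balanced and of constant rank, like that of \cite{ST}, and it requires no computer. Theorem \ref{three} also shows that every finite set not contained in a line is flexible for some operator of order two. Collinear states are always rigid, by elliptic regularity. The example has $m=341$, and we have not tried to optimize this number.

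\begin{OQ}
What is the least $m$ for which \eqref{problem} can be flexible with $s=3$?
\end{OQ}

We now describe the two proofs. Three states lie in a plane, and on this plane our system is overdetermined and has no compactly supported solutions. The localized laminates of \cite{MS,ST} are therefore unavailable. We split the variables as $(x,t)$ and regard $u(x,\cdot)$ as a point in a space of trigonometric polynomials in $t$. Oscillations can be localized in $x$, at the price of a small error depending on $t$. The main point is that a certain lamination hull in this infinite-dimensional space is open, so that it absorbs the errors. The hull is built on a hexagon which thickens a $T_3$ configuration as in \cite{GN}, and which plays the role of the large configurations of \cite{FS,ST}. We conclude by the Baire category method of \cite{KIRK,DS}.

For the rigidity theorem, we use that the singularities of a solution are transported along the normals to the characteristic variety. From a non-constant solution we extract characteristic directions, each lying in the tangent spaces at all the others. At order one, linear algebra shows that this forces a reduction to $m\le2$, where \cite{CK} applies.

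\medskip
Sections \ref{not} and \ref{prel} fix the notation and state the results we quote. Section \ref{CI} constructs the three-state example, and Section \ref{fours} proves rigidity. Two lemmas of harmonic analysis used in Section \ref{fours} are proved in the Appendix.

\section{Notation}\label{not}

The set $\Omega\subset\R^m$ is always open, bounded and connected. We write $|E|$ for Lebesgue measure, $\fint$ for averages, $\co(E)$ for the convex hull, $[a,b]$ for a segment, $\dist(\cdot,E)$ for the distance to $E$ and $B_\eps(E)$ for the open $\eps$-neighbourhood of $E$. The concentric dilate of a ball or cube $B$ is $\lambda B$. The orthogonal projection onto $V$ is $P_V$, and $f^*$ is the Hardy--Littlewood maximal function of $f$. A \emph{form} is a real homogeneous polynomial. For a form $p$ and $\zeta\in\R^m$ we set $p_\zeta\doteq\zeta\cdot\nabla p$. The letters $C$ and $\kappa$ denote positive constants that may change from line to line. We pass to subsequences without relabelling.

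\section{Preliminaries on linear operators}\label{prel}

An \emph{operator of order $k$} is $\A=\sum_{|\alpha|=k}A_\alpha\partial^\alpha$, with constant $A_\alpha\in\R^{N\times n}$. Its symbol and wave cone are
\begin{equation}\label{cone}
\mathbb A(\xi)\doteq\sum_{|\alpha|=k}\xi^\alpha A_\alpha,\qquad \Lambda_\A\doteq\bigcup_{\xi\in\R^m\setminus\{0\}}\Ker\mathbb A(\xi).
\end{equation}
It has \emph{constant rank} if $\rank\mathbb A(\xi)$ is independent of $\xi\ne0$. Following \cite{ST}, it is \emph{balanced} if $\Lambda_\A$ spans $\R^n$. The rest of this section is needed only for the rigidity theorem.

\begin{theorem}[\cite{CK}]\label{ck}
A Lipschitz map on a disc in $\R^2$ is affine if its gradient belongs a.e. to a set of four $2\times2$ matrices with invertible pairwise differences.
\end{theorem}

\begin{theorem}[\cite{DR}]\label{dr}
If $Y$ is a vector-valued Radon measure and $\A(Y)=0$, then $\frac{dY}{d|Y|}\in\Lambda_\A$ a.e. with respect to the singular part of $|Y|$.
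\end{theorem}

\subsection{Propagation of singularities}
Let $f_n\rightharpoonup f$ in $L^2(\Omega,\R^d)$. By \cite{TA,GE}, along a subsequence there is a measure $\mu$ on $\Omega\times\mathbb S^{m-1}$ with the following property: for every compactly supported classical scalar pseudodifferential operator $A$ of order $0$, $\langle A(f_n-f),f_n-f\rangle$ converges to the $\mu$-integral of its principal symbol. Define the closed set
\[
\Gamma\doteq\spt\mu\cup WF(f)\subset\Omega\times\mathbb S^{m-1},
\]
where $WF$ is the wave front set.

\begin{lemma}\label{wf}
The following hold.
\begin{enumerate}[(a)]
\item If $q$ is a form of degree $k$ and $q(\partial)f_n\to0$ in $H^{-k}_\loc$, then $q(\eta)=0$ for all $(x,\eta)\in\Gamma$.
\item If $p$ is a cubic form and $p(\partial)f_n=0$ for all $n$, then $\Gamma$ is invariant under the local flow $(x,\eta)\mapsto(x+t\nabla p(\eta),\eta)$.
\item If $\varphi\in C_c^\infty(\Omega)$ and $G$ is a closed cone with $(\spt\varphi\times G)\cap\Gamma=\emptyset$, then $\widehat{\varphi f}$ decays rapidly in $G$, and $\widehat{\varphi f_n}\to\widehat{\varphi f}$ in $L^2(G)$.
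\end{enumerate}
\end{lemma}

\begin{proof}
For $WF(f)$, see \cite[Sections 8.1, 8.3 and Theorem 26.1.1]{HO}. For $\mu$, (a) is the localization principle of \cite{TA,GE}, and (c) follows from the definition. To obtain (b), let $\varphi\in C_c^\infty(\Omega)$, and let $a$ be smooth and $(-2)$-homogeneous for $|\eta|\ge1$. The commutator $A=[p(\partial),\varphi\,a(D)\varphi]$ has order $0$, and $\langle A(f_n-f),f_n-f\rangle=0$, as one sees by mollifying $f_n-f$. Hence $\int a(\eta)\nabla p(\eta)\cdot\nabla(\varphi^2)\,d\mu=0$. By polarization, $\nabla p(\eta)\cdot\nabla_x\mu=0$.
\end{proof}

\subsection{Hardy spaces}
Fix $r\in(\frac m{m+1},1)$, so that $2r>1$, and let $F^\sigma\doteq F^\sigma_{r,2}(\R^m)$ be the Triebel--Lizorkin space. Convergence in $F^\sigma_\loc(\Omega)$ means convergence in $F^\sigma$ after multiplication by any $\varphi\in C^\infty_c(\Omega)$, and it implies convergence as distributions. We use the following standard facts, see \cite{GO,TR,RS}.
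\begin{enumerate}[(F1)]
\item $F^0$ is the local Hardy space, with quasi-norm $\|\mathcal Mf\|_{L^r}$. Here $\mathcal Mf(x)$ is the supremum of $|\langle f,t^{-m}\phi(\frac{\cdot-x}t)\rangle|$ over $0<t\le1$ and $\phi\in C_c^\infty(B_1)$ with $\|\phi\|_{C^{N_0}}\le1$, for a fixed large $N_0$. For $f\in L^1$ we have $|f|\le C\mathcal Mf\le Cf^*$. Thus, for functions, convergence in $L^1_\loc$ implies convergence in $F^0_\loc$, which implies local convergence in measure.
\item Pseudodifferential operators of order $d$ map $F^\sigma$ boundedly into $F^{\sigma-d}$.
\item If $b_l\in L^1$ has mean zero and is supported in a ball or cube $B^l$, then
\[
\Big\|\sum_lb_l\Big\|_{F^0}^r\le C\sum_l\|b_l\|_{L^1}^r|B^l|^{1-r}\le C\Big(\sum_l\|b_l\|_{L^1}\Big)^r\Big(\sum_l|B^l|\Big)^{1-r}.
\]
\item The estimate $\|\sum_{j\ge0}f_j\|_{F^\sigma}\le C\|(\sum_j4^{j\sigma}|f_j|^2)^{1/2}\|_{L^r}$ holds if $\spt\hat f_j\subset\{\kappa2^j\le|\xi|\le C2^j\}$. For $\sigma\ge1$ it holds if merely $\spt\hat f_j\subset\{|\xi|\le C2^j\}$, since then $\sigma>m(\frac1r-1)$.
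\end{enumerate}

\section{Convex integration and the three state problem}\label{CI}

Let $K=\{a_1,a_2,a_3\}\subset\R^2$ be non-collinear with $a_1+a_2+a_3=0$, and fix $\gamma\in(0,\frac12)$. Let $U\subset\co(K)$ be the open hexagon with consecutive vertices
\[
a_1,\ -\gamma a_3,\ a_2,\ -\gamma a_1,\ a_3,\ -\gamma a_2.
\]
It is star-shaped about $0$ and has reflex angles at the points $-\gamma a_i$. Its sides are parallel to the vectors $a_i+\gamma a_j$, $i\ne j$. These are pairwise independent, and we label them $c_1,\dots,c_6$.

The independent variable is $z=(x,t)\in\R^{330}\times\R^{11}$. The dual variable is $\zeta=(\xi,\tau)$, where $\xi$ consists of thirty blocks $\xi_{lj}\in\R^{11}$, $1\le l\ne j\le6$. Set
\begin{equation}\label{A0}
q_j(\zeta)\doteq\sum_{l\ne j}\big(|\xi_{jl}|^2-\xi_{lj}\cdot\tau+|\tau|^2\big),\qquad
\A_0(u)\doteq\big(q_j(\partial)\det(c_j,u)\big)_{j=1}^6 .
\end{equation}
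The form $\sum_jq_j$ is positive definite. So at each $\zeta\ne0$ some $q_j$ is non-zero, and
\begin{equation}\label{cone0}
\Lambda_{\A_0}\subset\R c_1\cup\dots\cup\R c_6.
\end{equation}
Given $\Omega\subset\R^{341}$, fix closed cubes $X\subset\R^{330}$ and $T\subset\R^{11}$ with $\Omega\subset X\times T$. Fix also a norm $|\cdot|_*\le\|\cdot\|_{L^2}$ that induces the weak topology on bounded subsets of $L^2(X\times T,\R^2)$.

\subsection{Laminates}
A \emph{trigonometric polynomial} is a finite sum of terms $\alpha\cos(\tau\cdot t+\vartheta)$ with arbitrary real frequencies $\tau$ and real, possibly vector-valued, coefficients $\alpha$. Its \emph{rank} is the dimension of the span of its frequencies. Let $\T$ be the space of scalar trigonometric polynomials on $\R^{11}$, with the norm
\begin{equation}\label{norm}
\|h\|\doteq\inf\Big\{\sum_l\max_T|h_l|\ :\ h=\sum_lh_l\text{ is a finite sum in }\T,\ \rank h_l\le2\Big\}\ \ge\ \max_T|h|.
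\end{equation}
Our states belong to the normed space $\T^2=\T\times\T$, and we laminate along the cone
\[
\D\doteq\{c_ih:\ 1\le i\le6,\ h\in\T,\ \rank h\le6\}.
\]

\begin{definition}
A \emph{laminate} with barycentre $f\in\T^2$ is a sum $\nu=\sum_l\theta_l\delta_{f_l}$ obtained from $\delta_f$ by finitely many splittings. A splitting replaces the Dirac mass $\delta_g$ in one term by $\theta\delta_a+(1-\theta)\delta_b$, where $0<\theta<1$, $g=\theta a+(1-\theta)b$ and $b-a\in\D$. The $f_l$ are the \emph{atoms} of $\nu$. The \emph{skeleton} of $\nu$ is the compact set formed by $f$ and all the segments $[a,b]$ used.
\end{definition}

Let $\mathcal W$ be the space of $\R^2$-valued trigonometric polynomials $w(x,t)$ on $\R^{341}$ with $\A_0(w)=0$. For $w\in\mathcal W$, the map $x\mapsto w(x,\cdot)$ is continuous with values in a finite-dimensional subspace of $\T^2$.

\begin{prop}\label{lam}
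Let $\sum_l\theta_l\delta_{f_l}$ be a laminate with barycentre $0$ and skeleton $\Theta$. Let $O\subset X$ be open and $\eps>0$. Then there are $w\in\mathcal W$ and disjoint open sets $O_l\subset O$ such that
\begin{enumerate}
\item $w(x,\cdot)\in B_\eps(\Theta)$ for $x\in X$, and $\|w(x,\cdot)\|<\eps$ for $x\in X\setminus O$;
\item $|O_l|\ge(1-\eps)\theta_l|O|$, and $\|w(x,\cdot)-f_l\|<\eps$ for $x\in O_l$;
\item $|w|_*<\eps$.
\end{enumerate}
\end{prop}

\begin{proof}
We argue by induction on the number of splittings.
\step{Step 1: simple laminates.}
Let $0=\theta a+(1-\theta)b$ and $b-a=c_ih$, where the frequencies of $h$ span a space $S\subset\R^{11}$ with $\dim S\le6$. The map $c_i\cos(\zeta\cdot z+\vartheta)$ belongs to $\mathcal W$ whenever $\zeta$ lies in the cone
\[
Z_i\doteq\{q_j=0\text{ for all }j\ne i\}.
\]
Choose five orthonormal vectors $\omega_j\in S^\perp$, $j\ne i$. Let $\zeta^0=(\xi^0,0)$, where $\xi^0_{ij}=\omega_j$ and all other blocks vanish. For $j\ne i$ we have $q_j(\zeta^0)=0$ and $\nabla q_j(\zeta^0)=(0,-\omega_j)$. Hence $Z_i$ is a smooth manifold near $\zeta^0$, and its tangent space there contains $\R^{330}\times S$. By homogeneity,
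\begin{equation}\label{tangent}
\dist(\lambda\zeta^0+\zeta',Z_i)\to0\quad\text{as }|\lambda|\to\infty,\qquad\text{for every }\zeta'\in\R^{330}\times S.
\end{equation}

Take $\phi\in C_c(O,[0,1])$ equal to $1$ on an open set of measure close to $|O|$. Take a continuous $2\pi$-periodic $\sigma:\R\to[\theta-1,\theta]$ of mean zero, equal to $\theta-1$ and to $\theta$ on intervals of length close to $2\pi\theta$ and $2\pi(1-\theta)$ respectively. For large $\lambda$, the map
\[
c_i\,\phi(x)\,\sigma(\lambda\xi^0\cdot x)\,h(t)
\]
takes values in $[a,b]$, vanishes outside $O$, and equals $a$ and $b$ on open sets of the required measure. It tends weakly to $0$ as $\lambda\to\infty$. It thus suffices to approximate it by elements of $\mathcal W$ in the norm $\sup_{x\in X}\|\cdot\|$.

First replace $\phi$ and $\sigma$ by trigonometric polynomials, uniformly close to them on $X$ and on $\R$, the second one periodic with mean zero. The error is arbitrarily small, uniformly in $\lambda$. The result is a finite sum of terms
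\[
\alpha c_i\cos\big((l\lambda\zeta^0+\zeta')\cdot z+\vartheta\big),\qquad l\in\mathbb Z\setminus\{0\},\quad\zeta'\in\R^{330}\times S,
\]
with $\alpha,l,\zeta',\vartheta$ independent of $\lambda$. Next move each frequency to a nearest point of $Z_i$, which gives an element of $\mathcal W$. For fixed $x$, the change in each term has rank at most $2$ as a function of $t$. By \eqref{tangent}, this change tends to $0$ uniformly on $X\times T$ as $\lambda\to\infty$. By \eqref{norm}, it tends to $0$ in $\sup_{x\in X}\|\cdot\|$.

\step{Step 2: the inductive step.}
Suppose that the last splitting acts on the atom $g$. Take the map given by the inductive hypothesis for the preceding laminate, with $\eps/2$ in place of $\eps$, and let $O'$ be the open set associated with $g$. Add to it the map given by Step 1 for $\theta\delta_{a-g}+(1-\theta)\delta_{b-g}$, $O'$ and $\eps/2$. The sum satisfies (1)--(3).
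\end{proof}

\subsection{The lamination hull}
We call $g\in\T^2$ \emph{pure} if $\rank g\le4$ and $g(T)\subset U$. Let $\HH$ be the set of barycentres of laminates whose atoms are pure. Elements of $\HH$ map $T$ into the interior of $\co(K)$. If the atoms of a laminate lie in $\HH$, then so does its skeleton. Moreover,
\begin{equation}\label{convex}
F\subset\HH\ \text{ and }\ F-F\subset\D\quad\Longrightarrow\quad\co(F)\subset\HH.
\end{equation}
Indeed, consider a convex combination of $f_1,\dots,f_l\in F$. Moving all the weight of $f_2$ to $f_1$, or that of $f_1$ to $f_2$, gives the endpoints of a segment parallel to $f_1-f_2$ which contains it. So \eqref{convex} follows by induction on $l$.

\begin{prop}\label{open}
$\HH$ is open in $\T^2$.
\end{prop}

\begin{proof}
Let $\HH^\circ$ be the interior of $\HH$, and set $\mathcal E_\eps\doteq\{\alpha\in\T:\rank\alpha\le2,\ \max_T|\alpha|<\eps\}$. By \eqref{norm},
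\begin{equation}\label{ball}
\co(\mathcal E_\eps)=\{\beta\in\T:\|\beta\|<\eps\}.
\end{equation}
\step{Step 1: the origin.}
For small $\eps$, the map $c_1\alpha+c_2\alpha'$ is pure for all $\alpha,\alpha'\in\mathcal E_\eps$. Apply \eqref{convex} and \eqref{ball} first in $\alpha$ and then in $\alpha'$. This gives $c_1\beta+c_2\beta'\in\HH$ for $\|\beta\|,\|\beta'\|<\eps$, so $0\in\HH^\circ$.

\step{Step 2: two directions suffice.}
Fix a pure map, and let $W\subset\T$ be the span of its two components. All elements of $W$ and $W^2$ have rank at most $4$. The set $P$ of pure maps in the finite-dimensional space $W^2$ is therefore open and star-shaped. We claim that if $g\in P$ and
\begin{equation}\label{two}
g+c_ih_i\in\HH^\circ,\quad g+c_jh_j\in\HH^\circ\qquad\text{for some }i\ne j\text{ and }h_i,h_j\in W,
\end{equation}
then $g\in\HH^\circ$.

Choose $\eps$ such that $f+c_l(h_l+\alpha)\in\HH$ whenever $l\in\{i,j\}$, $\|f-g\|<\eps$ and $\alpha\in\mathcal E_\eps$. Suppose in addition that $f\in\HH$. As $\rank(h_l+\alpha)\le6$, we may apply \eqref{convex} to $\{f\}\cup\{f+c_l(h_l+\alpha):\alpha\in\mathcal E_\eps\}$, and we find
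\begin{equation}\label{move}
f+\theta c_l(h_l+\beta)\in\HH\qquad\text{for }0\le\theta\le1,\ \|\beta\|<\eps.
\end{equation}
Fix $\theta>0$ so small that $f_0\doteq g-\theta c_ih_i-\theta c_jh_j$ is pure, and that $f_0$ and all the maps $f_0+\theta c_i(h_i+\beta)$ with $\|\beta\|<\eps$ lie in $B_\eps(g)$. Starting from $f_0$, use \eqref{move} with $l=i$ and then with $l=j$. We obtain $g+\theta c_i\beta+\theta c_j\beta'\in\HH$ for $\|\beta\|,\|\beta'\|<\eps$, which proves the claim.

\step{Step 3: conclusion.}
The set $G\doteq P\cap\HH^\circ$ is open in $W^2$ and contains $0$. Suppose that $G\ne P$. Since $P$ is connected, there is an open Euclidean ball of $W^2$, contained in $G$, with a boundary point $g\in P\setminus G$. As $c_iW+c_jW=W^2$ for $i\ne j$, at most one of the spaces $c_iW$ is tangent to the ball at $g$. Thus \eqref{two} holds, and $g\in G$, a contradiction.

Hence every pure map lies in $\HH^\circ$. A small translate of a laminate with pure atoms therefore has its atoms, and so its barycentre, in $\HH$.
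\end{proof}

\begin{lemma}\label{gain}
There is $\kappa_0>0$ such that every $f\in\HH$ is the barycentre of a laminate $\sum_l\theta_l\delta_{f_l}$ with pure atoms and
\[
\sum_l\theta_l\int_T|f_l-f|^2\ge\kappa_0\int_T\dist(f,K)^2.
\]
\end{lemma}

\begin{proof}
For $y\in U$ let $\lambda_j(y)\doteq\sup\{\lambda>0:[y-\lambda c_j,y+\lambda c_j]\subset U\}$. This function is positive, bounded and lower semicontinuous. We have
\[
\max_j\lambda_j(y)\ge\kappa\dist(y,K)\qquad\text{for all }y\in U.
\]
By compactness it is enough to check this near each point of $\overline U$. Near $a_i$, the set $U$ is a convex sector spanned by two of the vectors $\pm c_j$, and the corresponding $\lambda_j(y)$ are at least the coordinates of $y-a_i$ in this basis. Near any other boundary point, $U$ is a union of one or two half-planes, each bounded by a line parallel to some $c_j$. There, as near interior points, $\max_j\lambda_j$ is bounded away from $0$.

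Let $g$ be pure, and choose $j$ with $\int_T\lambda_j(g)^2\ge\kappa\int_T\dist(g,K)^2$. By semicontinuity and the Weierstrass theorem, there is a polynomial $\phi$ with $0<\phi<\lambda_j$ on $g(T)$ and $\int_T\phi(g)^2\ge\frac12\int_T\lambda_j(g)^2$. The frequencies of $\phi(g)$ lie in the span of those of $g$. So the maps $g\pm c_j\phi(g)$ are pure and their difference lies in $\D$.

Now take a laminate $\nu$ with barycentre $f$ and pure atoms, and split every atom in this way. The sum to be estimated is at least $\iint_T(|g-f|^2+\kappa\dist(g,K)^2)\,dt\,d\nu(g)$, and the triangle inequality concludes the proof.
\end{proof}

\subsection{Exact solutions}

\begin{prop}\label{exact}
There is $u:\Omega\to K$ with $\A_0(u)=0$ that takes each of the three values on a set of positive measure.
\end{prop}

\begin{proof}
The set $\mathcal S\doteq\{u\in\mathcal W:u(x,\cdot)\in\HH\text{ for all }x\in X\}$ contains $0$ and is bounded in $L^\infty(X\times T)$. We claim that for every $u\in\mathcal S$ there is $w$, with $|w|_*$ arbitrarily small, such that
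\begin{equation}\label{pert}
u+w\in\mathcal S,\qquad\int_{X\times T}|w|^2\ge\frac{\kappa_0}5\int_{X\times T}\dist(u,K)^2.
\end{equation}
The function $e(x)\doteq\int_T\dist(u(x,t),K)^2dt$ is continuous and positive. For $x_0$ in the interior of $X$, apply Lemma \ref{gain} to $u(x_0,\cdot)$, translate the laminate to have barycentre $0$, and call $\Theta$ its skeleton. The set $u(x_0,\cdot)+\Theta\subset\HH$ is compact. By Proposition \ref{open}, there is $\eps_0>0$ such that every sufficiently small ball $O\subset X$ centred at $x_0$ satisfies
\[
u(x,\cdot)+B_{\eps_0}(\Theta)\subset\HH\quad\text{and}\quad e(x)\le2e(x_0)\qquad\text{for all }x\in O.
\]
By Vitali's theorem, finitely many disjoint such balls carry at least half of $\int_Xe$. Apply Proposition \ref{lam} in each of them, and let $w$ be the sum of the resulting maps. Since $\{u(x,\cdot):x\in X\}$ is also a compact subset of $\HH$, we have $u+w\in\mathcal S$ for small $\eps$. As $\eps\to0$, we have $|w|_*\to0$ and $\liminf\int|w|^2\ge\kappa_0\sum_O|O|e(x_0)\ge\frac{\kappa_0}4\int_Xe$. This proves \eqref{pert}.

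The weak closure $\overline{\mathcal S}$ in $L^2(X\times T)$ is a compact metric space of $\A_0$-free maps. The identity from $\overline{\mathcal S}$ to $L^2$ with the norm topology is a pointwise limit of continuous maps, namely of finite rank projections. By Baire's theorem its points of continuity are dense. Let $u$ be one of them. Take $u_n\in\mathcal S$ with $u_n\rightharpoonup u$, and corresponding $w_n$ as in \eqref{pert} with $|w_n|_*\to0$. Both $u_n$ and $u_n+w_n$ converge strongly to $u$, so \eqref{pert} gives $u\in K$ a.e. By density we can choose $u$ with $\fint_\Omega u$ close to $0$, hence in the interior of $\co(K)$. Such a map takes all three values in $\Omega$.
\end{proof}

\begin{theorem}\label{three}
Let $k\ge2$ and $\Omega\subset\R^{341}$.
\begin{enumerate}
\item For every finite set of states in $\R^n$ not contained in a line, there is an operator of order $k$ for which \eqref{problem} has a non-constant solution.
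\item There is a balanced constant rank operator of order $k$, with $n=8$, for which \eqref{problem} with $s=3$ has a solution taking all three values.
\end{enumerate}
\end{theorem}

\begin{proof}
Replacing $\A$ by $\nabla^{k-2}\A$ does not change the kernels of the symbol, so let $k=2$.

(1) After an affine change of coordinates, three of the states form $K\times\{0\}\subset\R^2\times\R^{n-2}$. Let $\A(u,u')\doteq(\A_0(u),\Delta u')$. By \eqref{cone0}, its wave cone is contained in the six lines spanned by the $(a_i+\gamma a_j,0)$. For all but finitely many $\gamma$, these lines contain no difference of two distinct states. If $u$ is given by Proposition \ref{exact}, then $(u,0)$ solves \eqref{problem}.

(2) On maps with values in $\R^2\times\R^6$, let $\A(u,u')\doteq\A_0(u)+\Delta u'$. Its symbol has rank $6$ for every $\zeta\ne0$, and $\Lambda_\A$ consists of the vectors $(y,-|\zeta|^{-2}\mathbb A_0(\zeta)y)$. It meets $\R^2\times\{0\}$ in $\Lambda_{\A_0}\times\{0\}$. So, with $\gamma$ as before, $(u,0)$ solves \eqref{problem} for the states $K\times\{0\}$. Finally, if $(b,\mu)\perp\Lambda_\A$, then $|\zeta|^2\,b\cdot y=\sum_j\mu_jq_j(\zeta)\det(c_j,y)$ for all $\zeta$ and $y$. The term $\xi_{lj}\cdot\tau$ occurs only in $q_j$, so $\mu=0$ and then $b=0$. Thus $\A$ is balanced.
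\end{proof}

\section{The four state problem for operators of order 1}\label{fours}

This section is independent of the previous one and does not use its notation.

\begin{theorem}\label{four}
If $\A$ has order $1$ and $s=4$, then every solution of \eqref{problem} is constant.
\end{theorem}

Let $\chi_i$ be the characteristic function of $\{u=a_i\}$, and define matrices $M_i$ by $M_i\xi\doteq\mathbb A(\xi)a_i$. With $e_1,\dots,e_4$ the standard basis of $\R^4$, we obtain
\begin{equation}\label{sys}
\chi\in\{e_1,\dots,e_4\}\ \text{ a.e.},\qquad\sum_iM_i\nabla\chi_i=0.
\end{equation}
The last line of \eqref{problem} says that $M_i-M_j$ is injective for $i\ne j$. Composing with a generic linear map $\R^N\to\R^m$, we may assume that the $M_i$ are $m\times m$ matrices with invertible differences. From now on, \emph{solution} means solution of \eqref{sys}. Set
\[
E\doteq\Big\{c\in\R^4:\sum_ic^i=0\Big\},\qquad M(c)\doteq\sum_ic^iM_i.
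\]
For $m\ge3$, let $\mathcal P$ be the set of $3\times3$ minors of the map $E\ni c\mapsto M(c)\xi$, in a fixed basis of $E$. They are cubic forms in $\xi$. By Cramer's rule, every solution satisfies $p(\partial)\chi=0$ for all $p\in\mathcal P$. The analytic content of the theorem is the following statement, whose proof we postpone.

\begin{prop}\label{dir}
Let $m\ge3$, and suppose that there is a non-constant solution on a ball. Then there is a set $I\subset\{1,2,3,4\}$ with at least two elements, and for each $i\in I$ there are non-zero vectors
\[
\xi_i\in\R^m,\qquad c_i\in C_i\doteq\Big\{\sum_{j\in I}t_j(e_j-e_i):t_j\ge0\Big\},
\]
such that $M(c_i)\xi_i=0$ and $\xi_j\cdot\nabla p(\xi_i)=0$ for all $i,j\in I$ and $p\in\mathcal P$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{four}]
We show by induction on $m$ that solutions are locally constant. The equation says that $M(\chi)$ is divergence-free. This settles $m=1$. For $m=2$, we rotate the rows of $M(\chi)$ by a right angle and apply Theorem \ref{ck}. Let $m\ge3$.

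\step{Step 1: reduction to the irreducible case.}
Subtracting $M_4$ and multiplying on the left, we may assume that $M_4=0$ and $M_1=\mathrm{Id}$. For a subspace $U\subset\R^m$, let $M(E)U\supset U$ be the span of the vectors $M(c)\xi$ with $c\in E$, $\xi\in U$. Suppose that $M(E)U=U$ with $\{0\}\ne U\ne\R^m$. In coordinates $(x',x'')\in U\times U^\perp$, the $M_i$ are block upper triangular, and their diagonal blocks have invertible differences. The second block of equations is a system \eqref{sys} in $x''$ alone. By induction, $\chi$ is locally constant on almost every slice $x'=\mathrm{const}$, so $\nabla_{x''}\chi=0$. The first block is then a system \eqref{sys} in $x'$, and we are done. We may therefore assume that
\begin{equation}\label{irr}
\dim M(E)U>\dim U\qquad\text{whenever }\{0\}\ne U\ne\R^m.
\end{equation}
In particular, for $\xi\ne0$ the map $E\ni c\mapsto M(c)\xi$ has a kernel of dimension at most one. Suppose that some solution on a ball is non-constant, and take $I,\xi_i,c_i$ from Proposition \ref{dir}.

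\step{Step 2: pairs of directions.}
Let $i\ne j$ belong to $I$. If $c_i$ and $c_j$ were parallel, the signs of their coordinates would force them to be parallel to $e_i-e_j$. This is impossible, since $M(c_i)$ is singular. Hence $\xi_i$ and $\xi_j$ are also independent. Let $U$ be their span. For $p\in\mathcal P$,
\[
p(\alpha\xi_i+\beta\xi_j)=\alpha^3p(\xi_i)+\alpha^2\beta\,\xi_j\cdot\nabla p(\xi_i)+\alpha\beta^2\,\xi_i\cdot\nabla p(\xi_j)+\beta^3p(\xi_j)=0.
\]
So $M(E)(\alpha\xi_i+\beta\xi_j)$ has dimension at most $2$. For $\alpha\beta\ne0$ it contains $M(c_i)\xi_j$ and $M(c_j)\xi_i$. If these two vectors were independent they would span $M(E)U$, contradicting \eqref{irr}. Thus
\begin{equation}\label{par}
M(c_i)\xi_j\ \text{ and }\ M(c_j)\xi_i\ \text{ are linearly dependent.}
\end{equation}
For $c$ in the plane $\Pi_{ij}\doteq\spn(c_i,c_j)$, it follows that $M(c)$ maps $U$ into a line. Hence $\det M=0$ on $\Pi_{ij}$, and $\Pi_{ij}$ contains no vector $e_l-e_{l'}$ with $l\ne l'$.

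\step{Step 3: conclusion.}
Suppose that all the $c_i$ lie in one plane $\Pi_{ij}=E\cap b^\perp$, where $b\in\R^4$. By Step 2, the coordinates of $b$ are distinct. If $l$ maximizes $b^l$ over $I$, then $b\cdot c_l<0$, a contradiction. So, after relabelling, $c_1,c_2,c_3$ is a basis of $E$. As the $c_i$ are supported in $I$, we also get $I=\{1,2,3,4\}$.

If $\xi_3\in\spn(\xi_1,\xi_2)$, then $\dim M(E)\xi_3\le1$ by \eqref{par}, contradicting \eqref{irr}. Hence $U\doteq\spn(\xi_1,\xi_2,\xi_3)$ has dimension $3$. By \eqref{par}, $\dim M(E)U\le3$, so $m=3$. Now $\det M$ is a non-zero cubic form on $E$ that vanishes on $\Pi_{12}$, $\Pi_{13}$ and $\Pi_{23}$. It is thus a non-zero multiple of the product of the coordinates in the basis $c_1,c_2,c_3$. The vector $c_4$ has at least two non-zero coordinates, say the first two. Then $\det M$ does not vanish identically on $\Pi_{34}$, a contradiction.
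\end{proof}

\subsection{Limits of solutions}
We turn to Proposition \ref{dir} and assume its hypotheses. For a distribution $F$ on a ball $B$, set
\[
\|F\|_B\doteq\inf\{\|g\|_{L^2(B)}:\Delta g=F\text{ in }B\}.
\]
This is an equivalent Hilbert norm on $H^{-2}(B)$. For $f\in L^2(B,\R^4)$ and a subspace $V\subset\R^m$, define a symmetric matrix $D_B(f)\ge0$ and a number $D_B(f;V)$ by
\[
\zeta\cdot D_B(f)\zeta\doteq\sum_{p\in\mathcal P}\|p_\zeta(\partial)f\|_B^2,\qquad D_B(f;V)\doteq\operatorname{tr}(P_VD_B(f)).
\]
Then $D_B(\cdot;V)^{1/2}$ is a seminorm bounded by $C\|\cdot\|_{L^2(B)}$, and $D_B(f)/|B|$ is invariant under translations and dilations of the domain. For disjoint balls $B^l\subset B$,
\begin{equation}\label{super}
\sum_lD_{B^l}(f;V)\le D_B(f;V).
\end{equation}

\begin{definition}
A \emph{$V$-limit} on $B$ is a weak-$*$ limit $v$ of solutions $\chi^n$ on $B$ with $D_B(\chi^n;V)\to0$. It is \emph{trivial} if $v\equiv e_i$ for some $i$.
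\end{definition}

The class of $V$-limits is closed under restriction, translation, dilation and weak-$*$ limits. By assumption there is a non-trivial $\{0\}$-limit. \emph{We fix a subspace $V$ of maximal dimension admitting a non-trivial $V$-limit.} Let $I$ be the set of indices $i$ such that $v_i\not\equiv0$ for some non-trivial $V$-limit $v$. It has at least two elements, and $v-e_i\in C_i$ a.e. whenever $i\in I$ and $v$ is a non-trivial $V$-limit. To prove Proposition \ref{dir}, we fix $i\in I$ and find $\xi$ and $c$ with
\begin{equation}\label{goal}
\xi\in V\setminus\{0\},\quad c\in C_i\setminus\{0\},\quad M(c)\xi=0,\quad p_\zeta(\xi)=0\ \text{ for all }p\in\mathcal P,\ \zeta\in V.
\end{equation}

\begin{lemma}\label{coer}
Let $\theta=2^{-m-2}$. There are $\kappa,C>0$ such that the following hold for every ball $B$ and every $W=V\oplus\R\zeta$ with $\zeta\in V^\perp$, $|\zeta|=1$.
\begin{enumerate}
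\item If $\chi$ is a solution on $B$ and $\max_j\fint_B\chi_j\le1-\theta$, then $D_B(\chi;W)\ge\kappa|B|$.
\item If $\chi$ is a solution on $3B$, then $\min_j\int_B|\chi-e_j|^2\le CD_{3B}(\chi;W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) failed, rescaling and compactness would give a non-trivial $W$-limit for some such $W$, contradicting the choice of $V$. For (2), choose $j$ with $\fint_B\chi_j\ge\frac14$. By continuity in the radius, almost every point of $B\cap\{\chi\ne e_j\}$ is the centre of a ball contained in $3B$ on which $\chi_j$ has average $\theta$. Now apply Vitali's covering lemma, (1) and \eqref{super}.
\end{proof}

\begin{lemma}\label{alt}
At least one of the following holds.
\begin{enumerate}[(A)]
\item There are $V$-limits $v^n$ on $B_2$ with $0<\fint_{B_2}(1-v^n_i)\to0$ and $\fint_{B_1}(1-v_i^n)\ge\frac12\fint_{B_2}(1-v^n_i)$.
\item Some non-trivial $V$-limit equals $e_i$ on a non-empty open set.
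\end{enumerate}
\end{lemma}

\begin{proof}
We first show that for all small $\delta>0$ there is a $V$-limit on which $1-v_i$ has average $\delta$. Let $\chi^n$ generate a non-trivial $V$-limit $v$ on $B$ with $v_i\not\equiv0$. As $B$ is connected, the supports of $v_i$ and $1-v_i$ meet in $B$. So there are a ball $B'$ with $3B'\subset B$ and $\kappa>0$ such that $B'\cap\{\chi^n=e_i\}$ and $B'\cap\{\chi^n\ne e_i\}$ have measure at least $\kappa$ for large $n$. Let $\delta<\kappa/|2B'|$. Almost every point of the first set is the centre of a ball in $3B'$ on which $1-\chi^n_i$ has average $\delta$. By Vitali's lemma and \eqref{super}, one of these balls, $B^n$, satisfies $D_{B^n}(\chi^n;V)/|B^n|\le CD_B(\chi^n;V)$. We rescale $B^n$ to $B_2$ and pass to the limit.

Suppose that (A) fails. Then there is $\delta_0>0$ such that, for every $V$-limit $v$ on any ball $B$,
\[
\fint_B(1-v_i)\le\delta_0\quad\Longrightarrow\quad\fint_{\frac12B}(1-v_i)\le\frac12\fint_B(1-v_i).
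\]
Take a $V$-limit on $B_2$ with $0<\fint_{B_2}(1-v_i)\le2^{-m}\delta_0$. Iterating the implication from each ball $B_1(x)$, $x\in B_1$, gives $v=e_i$ a.e. in $B_1$. Thus (B) holds.
\end{proof}

\subsection{Proof of \eqref{goal} in case (A)}
For large $n$ the $v^n$ are non-trivial, so $v^n_j=0$ for $j\notin I$. Approximating them, we find solutions $\chi^n$ on $B_2$ such that the sets $E_n\doteq\{\chi^n\ne e_i\}$ satisfy
\begin{equation}\label{thin}
0<\delta_n\doteq|E_n|\to0,\qquad|E_n\cap B_1|\ge\kappa\delta_n,\qquad D_{B_2}(\chi^n;V)^{1/2}+\sum_{j\notin I}\int_{B_2}\chi^n_j=o(\delta_n).
\end{equation}
Let $w^n\doteq\chi^n-e_i$, extended by zero outside $B_2$, and set
\[
g^n_{p,j}\doteq(\nabla p)(\partial)\Delta^{-1}w^n_j,\qquad\Sigma_n\doteq\sum_{p\in\mathcal P}\sum_{j=1}^4g^n_{p,j}\otimes g^n_{p,j}.
\]
By Plancherel's theorem, $\|\Sigma_n\|_{L^1}\le C\delta_n$. By Lemma \ref{cons}, $\delta_n^{-1}\dv\Sigma_n\to0$ in $F^{-1}_\loc(B_2)$. By the definition of $D_B$, we have $\int_B\Sigma_n\ge D_B(\chi^n)$ for every ball $B\subset B_2$.

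We now rearrange $\Sigma_n$ to obtain a pointwise lower bound. For large $n$, almost every point of $E_n\cap B_{3/2}$ is the centre of a ball in $B_2$ on which $\chi^n_i$ has average $\frac12$. Select disjoint such balls $B^l$ so that the $5B^l$ cover $E_n\cap B_{3/2}$ up to a null set. Then $\sum_l|B^l|\le2\delta_n$. Write $D^l\doteq D_{B^l}(\chi^n)$ and $d_l\doteq D_{B^l}(\chi^n;V)$, so that $\sum_ld_l=o(\delta_n)$ by \eqref{super}. For $\zeta=\zeta'+\zeta''\in V\oplus V^\perp$, Lemma \ref{coer}(1) and the bound $\zeta'\cdot D^l\zeta'\le d_l|\zeta'|^2$ give
\[
\kappa|B^l||\zeta''|^2\le\zeta''\cdot D^l\zeta''+d_l|\zeta''|^2\le2\,\zeta\cdot D^l\zeta+2d_l|\zeta|^2.
\]
Therefore, for a fixed $\kappa_1>0$,
\[
\tilde\Sigma_n\doteq1_{(\bigcup_lB^l)^c}\,\Sigma_n+\sum_l\frac{1_{5B^l}}{|5B^l|}\Big(\int_{B^l}\Sigma_n+d_l\,\mathrm{Id}\Big)\ \ge\ \kappa_11_{E_n}P_{V^\perp}\qquad\text{a.e. in }B_{3/2}.
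\]
By (F1) and (F3), $\delta_n^{-1}(\tilde\Sigma_n-\Sigma_n)\to0$ in $F^0_\loc$. Let also $\tilde w^n\doteq\sum_{j\in I}\chi^n_j(e_j-e_i)$, so that $\|\tilde w^n-w^n\|_{L^1(B_2)}=o(\delta_n)$.

The maps $X_n\doteq\delta_n^{-1}(\tilde w^n,\tilde\Sigma_n)$ are bounded in $L^1(B_{3/2})$. They take values in the closed convex cone
\[
\mathcal C\doteq\{(c,S):c\in C_i,\ S=S^T\ge-\kappa_1c^iP_{V^\perp}\},
\]
which contains no line. Consider the operator of order two
\[
\LL(c,S)\doteq\Big(\nabla\dv M(c),\ \nabla\dv S,\ \big(p_\zeta(\partial)c\big)_{p,\zeta}\Big),
\]
where $p\in\mathcal P$ and $\zeta$ runs over a basis of $V$. The estimates above and \eqref{thin} show that $\LL(X_n)\to0$ in $F^{-2}_\loc(B_{3/2})$. By \eqref{thin}, Lemma \ref{conc} applies with $\varrho(c,S)\doteq-c^i$. It gives $(c,S)\in\mathcal C$ with $c^i<0$, and $\xi\ne0$, such that $M(c)\xi=0$, $S\xi=0$, and $p_\zeta(\xi)=0$ for $p\in\mathcal P$, $\zeta\in V$. The lower bound on $S$ forces $\xi\in V$. This is \eqref{goal}.\qed

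\subsection{Proof of \eqref{goal} in case (B)}
Let $\chi^n$ generate, on a ball $B$, the $V$-limit $v$ given by (B), and put $\rho\doteq1-v_i$. Since $\spt\rho$ is a non-empty proper closed subset of $B$, there is a ball $B'\Subset B$ whose closure meets $\spt\rho$ in a single point $x_0\in\partial B'$. Let $y$ be its centre and $\xi\doteq y-x_0$.

\step{Step 1: the normal is characteristic.}
This step is an elementary case of Holmgren's theorem. Let $\psi_\lambda(x)\doteq\varphi(x)e^{-\lambda|x-y|^2/2}$, where $0\le\varphi\in C^\infty_c(B)$ equals $1$ near $x_0$. As $\lambda\to\infty$, the integral of $\rho\,e^{-\lambda|x-y|^2/2}$ outside any neighbourhood of $x_0$ is exponentially small compared with $Z_\lambda\doteq\int\rho\psi_\lambda$. Since $|v-e_i|\le2\rho$, along a sequence $Z_\lambda^{-1}\int(v-e_i)\psi_\lambda$ converges to some $c\in C_i$ with $c^i=-1$. Test the equations $\dv M(v-e_i)=0$ and $p_\zeta(\partial)\rho=0$, $\zeta\in V$, with $\psi_\lambda$, and divide by $\lambda Z_\lambda$ and $\lambda^2Z_\lambda$ respectively. In the limit, $M(c)\xi=0$ and $p_\zeta(\xi)=0$.

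\step{Step 2: the normal belongs to $V$.}
Suppose that $\xi\notin V$. Let $W\doteq V+\R\xi$, and let $q$ be the vector of the forms $p_\zeta$, for $p\in\mathcal P$ and $\zeta$ in an orthonormal basis of $W$. Let $\Gamma$ be the set of Lemma \ref{wf} for the sequence $\chi^n$. It has no points over $B'$, where $\chi^n\to e_i$ strongly. If $(x_0,\eta)\in\Gamma$, then $p_\zeta(\eta)=0$ for $\zeta\in V$ by Lemma \ref{wf}(a). By Lemma \ref{wf}(b), $\nabla p(\eta)$ is tangent to $\partial B'$ at $x_0$, that is, $p_\xi(\eta)=0$. Thus $q(\eta)=0$. Given $\eps>0$, we can therefore choose $\varphi\in C_c^\infty(B)$, equal to $1$ near $x_0$, such that Lemma \ref{wf}(c) applies to the cone $G\doteq\{|q(\eta)|\ge\eps|\eta|^2\}$.

Let $f_n\doteq\varphi\chi^n$ and $g_n\doteq q(\partial)\Delta^{-1}f_n$. Write $\osc_Of\doteq\min_a(\fint_O|f-a|^2)^{1/2}$. Let $O$ be a ball of small radius $t$ that meets $\spt\varphi$. On $3O$, the function $\varphi$ differs from a constant by at most $C_\varphi t$, so Lemma \ref{coer}(2) gives
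\[
\osc_Of_n\le C\Big(\frac{D_{3O}(f_n;W)}{|O|}\Big)^{1/2}+C_\varphi t\le C\osc_{3O}g_n+C_\varphi t.
\]
Here $C$ is independent of $\varphi$ and $\eps$. We square and integrate over the centre of $O$. By Plancherel's theorem, with $\omega_t(\eta)\doteq\min\{1,t^2|\eta|^2\}$,
\[
\int\omega_t|\hat f_n|^2\le C\int\omega_t|\hat g_n|^2+C_\varphi t^2\le C\eps^2\int\omega_t|\hat f_n|^2+C\int_G\omega_t|\hat f_n|^2+C_\varphi t^2.
\]
Fix $\eps$ with $C\eps^2\le\frac12$. By Lemma \ref{wf}(c), $\limsup_n\int\omega_t|\hat f_n|^2=O(t^2)$ as $t\to0$. Hence $f_n\to\varphi v$ strongly in $L^2$, and $\varphi v\in H^1$. Near $x_0$, the map $v$ is therefore an $H^1$ map with values in $\{e_1,\dots,e_4\}$. So it is constant there, and equal to $e_i$ because $x_0\in\partial B'$. This contradicts $x_0\in\spt\rho$.

Thus $\xi\in V$. This proves \eqref{goal} and completes the proof of Proposition \ref{dir}.\qed

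\appendix

\section{Two lemmas in Hardy spaces}

The first lemma is an approximate conservation law, in the spirit of the div-curl estimates below $L^1$ of \cite{CLMS}.

\begin{lemma}\label{cons}
Let $p$ be a cubic form. Let $w:\R^m\to[-1,1]$ vanish outside a set of measure $\delta\le1$ and satisfy $p(\partial)w=0$ in $B_2$. Then $g\doteq(\nabla p)(\partial)\Delta^{-1}w$ satisfies
\[
\|\varphi\dv(g\otimes g)\|_{F^{-1}}\le C_\varphi\delta^{1/r}\qquad\text{for all }\varphi\in C_c^\infty(B_2).
\]
\end{lemma}

\begin{proof}
Let $(\psi_j)_{j\ge0}$ be a standard Littlewood--Paley partition of unity, and let $h$ be a component of $g$. Set $h_l\doteq\psi_l(D)h$, $g_j\doteq\psi_j(D)g$ and, for $j\ge1$, $f_j\doteq\Delta^{-1}\psi_j(D)w$. Since $2r>1$, the function
\[
S\doteq g^*+\Big(\sum_{j\ge0}|g_j|^2+\sum_{j\ge1}\big(|2^j\nabla f_j|^2+|4^jf_j|^2\big)\Big)^{1/2}
\]
satisfies $\|S^2\|_{L^r}\le C\|w\|_{L^{2r}}^2\le C\delta^{1/r}$. Write $hg=\sum_{j,l}h_lg_j$. The functions $(\sum_{l\le j-3}h_l)g_j$ have spectra in dyadic annuli and are bounded by $Cg^*|g_j|$. By (F4), their sum is $O(\delta^{1/r})$ in $F^0$. The same holds for the terms with $j\le l-3$, and for the three terms with $j=0$, $l\le2$.

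There remain the terms with $j\ge1$ and $|j-l|\le2$. Taylor's formula for $p(\eta)=p((\xi+\eta)-\xi)$ reads
\[
(\xi+\eta)\cdot\nabla p(\xi)=\nabla p(\xi+\eta)\cdot\xi-p(\xi+\eta)+p(\eta)+p(\xi).
\]
As $g_j=(\nabla p)(\partial)f_j$, this gives
\[
\dv(h_lg_j)=(\nabla p)(\partial)\cdot(h_l\nabla f_j)-p(\partial)(h_lf_j)+f_j\,p(\partial)h_l+h_l\,p(\partial)f_j.
\]
By (F4), $\sum h_l\nabla f_j$ and $\sum h_lf_j$ are $O(\delta^{1/r})$ in $F^1$ and $F^2$ respectively. So the first two terms contribute $O(\delta^{1/r})$ in $F^{-1}$. Finally, $|f_j|+|h_l|\le C2^{jm}\delta$. Since $p(\partial)w$ vanishes in $B_2$, and the kernels of positive index are rescaled Schwartz functions, we also have $|p(\partial)f_j|+|p(\partial)h_l|\le C_\varphi2^{-j(m+1)}\delta$ on $\spt\varphi$. The last two terms therefore sum to $O(\delta^2)$ uniformly on $\spt\varphi$, and $\delta^2\le\delta^{1/r}$.
\end{proof}

The second lemma says that a sequence can concentrate inside a convex cone only if the cone meets the wave cone. Related results are due to L. Gennaioli and F. Rindler \cite{GR} for operators of order one, and to A. Arroyo-Rabasa and A. Aussedat \cite{AA} for narrow cones. We need order two, arbitrary aperture and errors in $F^{-2}$. The proof combines a stopping time argument with the elliptic argument of \cite{DR}; see \cite{ASW} for a martingale analogue of Theorem \ref{dr}.

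\begin{lemma}\label{conc}
Let $\LL$ be an operator of order two, $\mathcal C$ a closed convex cone containing no line, and $\varrho$ a linear functional that is non-negative on $\mathcal C$. Let $X_n:\Omega\to\mathcal C$ be bounded in $L^1$, and suppose that
\[
\LL(X_n)\to0\text{ in }F^{-2}_\loc(\Omega),\qquad|\{\varrho(X_n)>0\}|\to0,\qquad\varrho(X_n)\not\to0\text{ in }L^1_\loc(\Omega).
\]
Then there is $\pi\in\mathcal C\cap\Lambda_\LL$ with $\varrho(\pi)>0$.
\end{lemma}

\begin{proof}
Suppose instead that $\varrho=0$ on $\mathcal C\cap\Lambda_\LL$. Choose a linear functional $\ell$ with $\ell(X)\ge|X|$ on $\mathcal C$, and set $\nu_n\doteq\ell(X_n)$. Choose a cube $Q_0$ of side at most $1$ with $5Q_0\Subset\Omega$ and, along a subsequence, $\int_{Q_0}\varrho(X_n)\ge\kappa$. By (F2), we can write $\LL(X_n)=(1-\Delta)R_n$ in $5Q_0$, where $R_n\to0$ in $F^0$. Thus $b_n\doteq1_{\{\varrho(X_n)>0\}}+(\mathcal MR_n)^r$ tends to $0$ in $L^1$.

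\step{Step 1: choice of a cube.}
For $A>\fint_{Q_0}\nu_n$, let $\mathcal Q(A)$ be the family of maximal dyadic subcubes $Q\subset Q_0$ with $\fint_Q\nu_n>A$. They satisfy $\fint_Q\nu_n\le2^mA$, their total measure is at most $C/A$, and $\nu_n\le A$ a.e. on the rest of $Q_0$. Define $\pi^A\doteq\int_QX_n/\int_Q\nu_n$ on each $Q\in\mathcal Q(A)$, and $\pi^A\doteq X_n/\nu_n$ elsewhere, with $0/0=0$. As $A$ increases, $\pi^A$ is a martingale for the measure $\nu_n\,dx$ on $Q_0$, and $|\pi^A|\le1$.

Given a large integer $J$, choose $n$ with $\|b_n\|_{L^1}\le J^{-J-1}$. By orthogonality of martingale differences, there is $A\in\{J,J^2,\dots,J^J\}$ with $\int_{Q_0}|\pi^{JA}-\pi^A|^2\nu_n\le C/J$. Hence
\[
\Phi\doteq\frac{\nu_n}A+Jb_n+\frac JA|\pi^{JA}-\pi^A|^2\nu_n1_{Q_0}\qquad\text{satisfies}\qquad\int_{5Q_0}\Phi\le\frac CA.
\]
The integral of $\varrho(X_n)$ over the part of $Q_0$ outside the cubes of $\mathcal Q(A)$ is at most $CA\|b_n\|_{L^1}\le C/J$. So, for a small fixed $\kappa'>0$, the cubes of $\mathcal Q(A)$ with $\fint_Q\varrho(X_n)\ge\kappa'A$ carry at least half of $\int_{Q_0}\varrho(X_n)$. Their total measure is then at least $\kappa/A$. By the weak $(1,1)$ inequality for $(1_{5Q_0}\Phi)^*$, one of them, $Q$, satisfies
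\begin{equation}\label{good}
\fint_{5Q}\Phi\le C,\qquad\text{with }C\text{ independent of }J.
\end{equation}

\step{Step 2: blow-up.}
Rescale $Q$, of side $t\le1$, to $Q^*=(-\frac12,\frac12)^m$. Let $Y_J$ and $R'_J$ be the rescalings of $X_n/A$ and $R_n/A$. By \eqref{good}, $Y_J$ is bounded in $L^1(5Q^*)$, and
\[
|5Q^*\cap\{\varrho(Y_J)>0\}|\to0,\qquad\int_{5Q^*}(\mathcal MR'_J)^r\to0\qquad\text{as }J\to\infty.
\]
For $\varphi\in C_c^\infty(3Q^*)$ we have $\mathcal M(\varphi R'_J)\le C_\varphi1_{5Q^*}\mathcal MR_J'$. Therefore $\LL(Y_J)=(t^2-\Delta)R'_J\to0$ in $F^{-2}_\loc(3Q^*)$. A subsequence of $Y_J$ converges weakly-$*$ to a $\mathcal C$-valued measure $Y$ with $\LL(Y)=0$ in $3Q^*$. By Theorem \ref{dr} and our assumption, $\varrho(Y)$ is absolutely continuous there. As it gives mass at least $\kappa'$ to $\overline{Q^*}$, we obtain
\begin{equation}\label{mass}
\varrho(Y)\ne0\quad\text{in }Q^*.
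\end{equation}

\step{Step 3: ellipticity.}
Along a subsequence, the value of $\pi^A$ on $Q$ converges to some $\pi\in\mathcal C$ with $\varrho(\pi)\ge2^{-m}\kappa'$. In particular $\pi\notin\Lambda_\LL$. Keeping the name $\pi^{JA}$ after rescaling, write on $Q^*$
\[
Y_J-\ell(Y_J)\pi=\big(Y_J-\ell(Y_J)\pi^{JA}\big)+\ell(Y_J)\big(\pi^{JA}-\pi\big).
\]
The first term is bounded in $L^1$. It is a sum of functions of mean zero on disjoint cubes of total measure at most $2^m/J$, so it tends to $0$ in $F^0$ by (F3). The second term tends to $0$ in $L^1$ by \eqref{good}. Applying $\varrho$ and eliminating $\ell(Y_J)$, we find that $\varrho(\pi)Y_J-\varrho(Y_J)\pi\to0$ in $F^0_\loc(Q^*)$. Hence $\LL(\varrho(Y_J)\pi)\to0$ in $F^{-2}_\loc(Q^*)$, and $\LL(\varrho(Y)\pi)=0$.

The functions $f_J\doteq\varrho(Y_J)-\varrho(Y)$ thus tend to $0$ as distributions in $Q^*$, and $\LL(f_J\pi)\to0$ in $F^{-2}_\loc(Q^*)$. The operator $f\mapsto\LL(f\pi)$ is elliptic, so it has a left parametrix of order $-2$. By (F2), $f_J\to0$ in $F^0_\loc(Q^*)$, and hence locally in measure. But $\varrho(Y_J)\to0$ in measure, so $\varrho(Y)=0$ in $Q^*$. This contradicts \eqref{mass}.
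\end{proof}

\end{document}
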